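\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}
\title{Elementary proofs of degree bounds and of the abelian classification for Poisson traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}

\begin{document}
\begin{abstract}
Etingof, Gong, Pacchiano, Ren, and Schedler bounded the degrees of
Poisson traces on a finite linear symplectic quotient, and the dimension
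of the space of traces in each degree. We derive these bounds from the
Leibniz rule and polynomial division, without $\cD$-modules. We also give
a short proof of their classification of the finite abelian subgroups of
$\Sp_4(\CC)$ for which zeroth Poisson and Hochschild homology agree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a complex symplectic vector space of dimension $2n$ and let
$G<\Sp(V)$ be finite. Write $\cO_V=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$, with
the standard bracket $\{x_i,y_j\}=\delta_{ij}$. Our subject is the graded
vector space
\[
H=\bigoplus_{d\geq0}H_d:=\HP_0(\cO_V^G,\cO_V)=\cO_V/\{\cO_V^G,\cO_V\}.
\]
We call the elements of $H_d^*$ \emph{traces of degree $d$}. The
$G$-invariant ones are the homogeneous Poisson traces on $\cO_V^G$.

Berest, Etingof, and Ginzburg \cite[\S7]{BEG} proved that $H$ is
finite-dimensional. For a linear function $v\in V^*$, consider the
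homogeneous ideal and graded ring
\[
J_v:=\bigl(\{h,v\}: h\in\cO_V^G\bigr)\subseteq\cO_V,\qquad R_v:=\cO_V/J_v.
\]
Etingof and Schedler \cite[\S3]{ES} showed that $\dim H\leq\dim R_v$. This
does not say in which degrees $H$ lives. The main theorem of Etingof, Gong,
Pacchiano, Ren, and Schedler \cite[Theorem 4.4]{EGPRS} does: it bounds
$\dim H_d$ by the dimension of an eigenspace of a computable matrix of size
$\dim R_v$, and so makes the computation of $H$ finite. For $G<\GL_n$, a
companion result \cite[Theorem 3.1]{EGPRS} gives a bound in terms of $R_v$
alone.

The proof in \cite{EGPRS} converts traces into solutions of a system of
differential equations by a Fourier transform. It then lifts a basis of
$R_v$ to differential operators, compares a left ideal with its associated
graded, and restricts the system to a line. We obtain both theorems directly
from the identity
\begin{equation}\label{e:leibniz}
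\{h,fe^v\}=\bigl(\{h,v\}f+\{h,f\}\bigr)e^v.
\end{equation}
The finiteness of $\dim R_v$ for generic $v$ needs only a Vandermonde
determinant and the Nullstellensatz. Two ideas are inherited. Evaluating
traces on exponentials goes back to \cite{BEG} (see also \cite{Bu}), and
reading degrees as eigenvalues of the Euler field is due to \cite{EGPRS}.
The simplification is that no differential equations are needed to combine
them.

The second result we reprove concerns the Weyl algebra $\cD$ quantizing
$\cO_V$. Put $\HH_0(\cD^G,\cD):=\cD/[\cD^G,\cD]$. Taking leading terms for
the Bernstein filtration gives a surjection
\begin{equation}\label{e:surj}
H\twoheadrightarrow\gr\HH_0(\cD^G,\cD).
\end{equation}
Theorem 6.2 of \cite{EGPRS} lists the abelian $G<\Sp_4$ for which this is an
isomorphism. The hardest step of its proof has five cases, two of them
subdivided. We keep the combinatorial model and the arithmetic parameters of
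\cite{EGPRS}, but count along antidiagonals, and the five cases become the
single inequality \eqref{e:key}. On the Hochschild side we use, as does
\cite{EGPRS}, the theorem of Alev, Farinati, Lambre, and Solotar.

\begin{theorem}[\cite{AFLS}]\label{t:afls}
The dimension of $\cD^G/[\cD^G,\cD^G]$ is the number of conjugacy classes of
elements of $G$ that do not have $1$ as an eigenvalue on $V$.
\end{theorem}

The main theorem is proved in \S\ref{s:main}. In \S\ref{s:gln} we deduce the
bound for $G<\GL_n$ and the explicit numerical bounds. The classification
occupies \S\ref{s:abelian}, which is independent of those two sections. No
result of \cite{EGPRS} is assumed. We do not revisit its computer
calculations or its treatment of the groups $G(m,p,2)$.

\section{A bound in each degree using exponentials}\label{s:main}
Extend a trace $\varphi$ of degree $d$ to formal power series by applying it
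to the component of degree $d$. Then $\varphi(\{h,F\})=0$ for all
$h\in\cO_V^G$ and all power series $F$.

Fix $v\in V^*$. Choose polynomials $f_i$ whose top-degree parts give a basis
of $R_v$; for example, one can take monomials. Set
\[
\vec\varphi:=\bigl(\varphi(f_ie^v)\bigr)_i .
\]

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item[(a)] For each $d$, the map $\varphi\mapsto\vec\varphi$ is injective on
$H_d^*$.
\item[(b)] Suppose that $N:=\dim R_v$ is finite. Polynomial division yields
an $N\times N$ matrix $M$ such that $M\vec\varphi=d\,\vec\varphi$ for all $d$
and all $\varphi\in H_d^*$. For every matrix with this property,
\[
\dim H_d\leq\dim\ker(M-d)\qquad(d\geq0).
\]
In particular, $\dim H\leq N$, and $H_d=0$ unless $d$ is an eigenvalue of $M$.
\item[(c)] The ring $R_v$ is finite-dimensional provided that $v$ does not
vanish identically on any nonzero fixed space $V^K$, $K\leq G$. This holds
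for generic $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the span of the polynomials $\{h,v\}f+\{h,f\}$ with $h\in\cO_V^G$
and $f\in\cO_V$. By \eqref{e:leibniz}, every trace kills $Se^v$. For
homogeneous $h$ and $f$, the second summand has degree one less than the
first. So every homogeneous element of $J_v$ is congruent modulo $S$ to a
polynomial of lower degree, and induction on degree gives
\begin{equation}\label{e:division}
\cO_V=S+\sum_i\CC f_i.
\end{equation}

(a) If $\vec\varphi=0$, then $\varphi(fe^v)=0$ for all $f$, by
\eqref{e:division}. For $f$ homogeneous of degree $d$, this says that
$\varphi(f)=0$.

(b) Let $E$ be the Euler derivation, which acts by $k$ in degree $k$. Use
\eqref{e:division} to write $Ef_i+vf_i\equiv\sum_jM_{ij}f_j\pmod S$. Then
\[
d\,\varphi(f_ie^v)=\varphi\bigl(E(f_ie^v)\bigr)
=\varphi\bigl((Ef_i+vf_i)e^v\bigr)=\sum_jM_{ij}\,\varphi(f_je^v).
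\]
For any matrix with this property, (a) embeds $H_d^*$ in $\ker(M-d)$.

(c) Suppose that $J_v$ vanishes at a point $z\neq0$, and let $K$ be the
stabilizer of $z$. Let $\ell\in V^*$ separate the points of the orbit $Gz$.
Taking $h=\sum_{g}(g\ell)^{k+1}$ in $\{h,v\}(z)=0$ gives
\[
\sum_{g\in G}\ell(g^{-1}z)^k\,\{g\ell,v\}=0\qquad(k\geq0).
\]
By Vandermonde, the total coefficient of $\ell(z)^k$ vanishes. This
coefficient is $\sum_{g\in K}\{g\ell,v\}=\{\ell,\sum_{g\in K}gv\}$. The
admissible $\ell$ are dense, so $\sum_{g\in K}gv=0$. Hence $v$ vanishes on
$V^K$, which contains $z$, contrary to hypothesis. Thus $J_v$ has no zeros
outside the origin, and $\dim R_v<\infty$ by the Nullstellensatz.
\end{proof}

\begin{remark}
This contains \cite[Theorem 4.4]{EGPRS} for all the choices allowed there.
In that paper $\varphi$ is represented by the polynomial
$\Phi(w)=\varphi(e^w)$ on $V^*$, which is assigned degree $-d$. One chooses
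differential operators $F_i$ whose principal symbols at $v$ give a basis of
$R_v$. Evaluating the coefficients of $F_i$ at $v$ produces a polynomial
$f_i$ as above, with $(F_i\Phi)(v)=\varphi(f_ie^v)$. The condition imposed
there on the matrix $B_\xi$, read at the point $v$, is
$B_\xi\vec\varphi=-d\,\vec\varphi$. So (b) applies with $M=-B_\xi$.
\end{remark}

\section{Subgroups of $\GL_n<\Sp_{2n}$}\label{s:gln}
The condition $G<\GL_n$ means that $G$ preserves the span of the $x_i$ and
the span of the $y_i$. In this case, if $v$ is a combination of the $x_i$,
then $J_v$ and $R_v$ are bigraded by the degrees in $x$ and in $y$. The next
statement is \cite[Theorem 3.1]{EGPRS}.

\begin{theorem}\label{t:gln}
Let $G<\GL_n$ and let $v$ be any linear combination of the $x_i$. Then $H$
vanishes in odd degrees, and $\dim H_{2j}$ is at most the dimension of the
part of $R_v$ of degree $j$ in $y$.
\end{theorem}

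\begin{proof}
Bracketing with the invariant $\sum_i x_iy_i$ multiplies a monomial by
$\deg_y-\deg_x$. So a trace $\varphi$ of degree $d$ vanishes outside
bidegree $(d/2,d/2)$. Take the $f_i$ to be monomials. Since $e^v$ does not
involve $y$, we have $\varphi(f_ie^v)=0$ unless $\deg_yf_i=d/2$. Now apply
Theorem \ref{t:main}(a).
\end{proof}

\subsection{Explicit bounds using regular sequences}
The numerical bounds need one more fact, \cite[Lemma 2.2]{EGPRS}. We include
it for completeness; the proof is the dimension count of
\cite[Theorem 3.1]{ES} and \cite{EGPRS}.

\begin{lemma}\label{l:regular}
Let $h_1,\dots,h_k$ be a regular sequence of homogeneous polynomials on
$\CC^k$, of degrees $d_i\geq1$. For generic $w\in\CC^k$, the quotient by the
directional derivatives $\partial_wh_1,\dots,\partial_wh_k$ has dimension
$\prod_i(d_i-1)$ and vanishes above degree $\sum_i(d_i-2)$.
\end{lemma}

\begin{proof}
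If some $d_i=1$, the quotient is zero, so assume all $d_i\geq2$. The map
$\gamma=(h_1,\dots,h_k)$ is finite. By generic smoothness and induction on
dimension, $\CC^k$ is a finite union of smooth locally closed subvarieties
$Y$ on which $\gamma$ is an immersion. For $z\in Y$ we have
$\dim\ker d\gamma_z\leq k-\dim Y$. Hence $\{(z,w):d\gamma_z(w)=0\}$ has
dimension at most $k$. Its fiber over a generic $w$ is finite and stable
under scaling, so it is $\{0\}$. The $\partial_wh_i$ therefore form a regular
sequence, and the quotient has Hilbert series
$\prod_i(1+t+\dots+t^{d_i-2})$.
\end{proof}

\begin{corollary}[{\cite[Corollaries 2.4 and 3.7]{EGPRS}}, for $\cO_V^G$]
If $G<\Sp(V)$ has homogeneous invariants of positive degrees
$d_1,\dots,d_{2n}$ forming a regular sequence, then
$\dim H\leq\prod_i(d_i-1)$. If $G<\GL_n$ has such a sequence of degrees
$d_1,\dots,d_n$ in $\CC[y_1,\dots,y_n]^G$, then $H$ vanishes above degree
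$2\sum_i(d_i-2)$.
\end{corollary}

\begin{proof}
The operator $\{-,v\}$ is a directional derivative, in a generic direction
when $v$ is generic. For the first claim, combine the lemma with Theorem
\ref{t:main}(b). For the second, take a generic combination $v$ of the $x_i$.
By the lemma, $J_v$ contains every monomial of degree greater than
$\sum_i(d_i-2)$ in $y$, and Theorem \ref{t:gln} applies.
\end{proof}

\section{Diagonal subgroups of $\Sp_4$}\label{s:abelian}
Every finite abelian subgroup of $\Sp_4$ is conjugate to a subgroup $G$ of
$\CC^\times\times\CC^\times$, where $(g_1,g_2)$ multiplies $x_i$ by $g_i$ and
$y_i$ by $g_i^{-1}$. Write $\zeta_k=e^{2\pi\sqrt{-1}/k}$.

\begin{theorem}[{\cite[Theorem 6.2]{EGPRS}}]\label{t:abelian}
The map \eqref{e:surj} is an isomorphism exactly when $G$ is conjugate to one
of the following groups, where $r,m,\alpha,\beta\geq1$:
\begin{enumerate}
\item $\langle(\zeta_m,\zeta_m^{\pm r})\rangle$, with $\gcd(r,m)=1$ and $r$
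dividing $m+1$ or $m-1$;
\item $\langle(\zeta_{m\alpha}^{\pm1},\zeta_m)\rangle$;
\item $\langle(\zeta_\alpha,1),(1,\zeta_\beta)\rangle$.
\end{enumerate}
\end{theorem}

\subsection{Numerical form of the theorem}
For arbitrary $G<\CC^\times\times\CC^\times$, let $\alpha$ and $\beta$ be the
numbers of elements with $g_2=1$ and with $g_1=1$, respectively. Then $G$
contains the kernel of $(g_1,g_2)\mapsto(g_1^\alpha,g_2^\beta)$, and its
image under this map projects injectively to both factors. So the image is
generated by some $(\zeta_m,\zeta_m^p)$ with $\gcd(p,m)=1$, and
$|G|=\alpha\beta m$. A monomial $x^\lambda y^\mu$ is invariant exactly when
its \emph{weight} $\lambda-\mu$ lies in the lattice
\[
L=\{(\alpha r,\beta s): r,s\in\ZZ,\ r+ps\equiv0 \pmod m\}.
\]

Inverting one coordinate of $G$ is a symplectic conjugation and preserves the
list in the theorem. So for $m\geq2$ we may assume $1\leq p\leq m/2$. Define
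$q$ by $1\leq q\leq m/2$ and $pq\equiv\pm1\pmod m$. Either $p=q=1$, or
$2\leq p,q<m/2$. Swapping the two coordinates exchanges $(\alpha,p)$ with
$(\beta,q)$. This is the symmetry used below.

In $\cD$, a monomial of nonzero weight is a multiple of its commutator with
one of the invariants $x_iy_i$. Hence $G$ acts trivially on
$\HH_0(\cD^G,\cD)$, and averaging identifies this space with
$\cD^G/[\cD^G,\cD^G]$. By Theorem \ref{t:afls}, its dimension is
\[
\nu:=\alpha\beta m-\alpha-\beta+1.
\]
Thus $\dim H\geq\nu$, and we will show that equality holds exactly in the
following cases:
\begin{enumerate}
\item[(A)] $m=1$;
\item[(B)] $m\geq2$, $p=1$, and $\min(\alpha,\beta)=1$;
\item[(C)] $m\geq 2$, $p\geq2$, $\alpha=\beta=1$, and $pq=m\pm1$.
\end{enumerate}
This is equivalent to the theorem. Indeed, (A) is type (3), (B) is type (2)
with $m\geq2$ up to symmetry, and (C) is of type (1) with $r=p$. Conversely,
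consider a group of type (1) with $m\geq2$ and $rs=m\pm1$. It has
$\alpha=\beta=1$, $p\leq r$, and $q\leq s$. So $pq\leq m+1$, which forces (B)
or (C).

\subsection{A combinatorial description of $H$}
For $P=(i,j)\in\ZZ_{\geq0}^2$, let $L_P$ be the set of nonzero $(r,s)\in L$
with $|r|\leq i$ and $|s|\leq j$. The \emph{level} of $P$ is $i+j$, and $P$
is \emph{interior} if $i,j\geq1$.

\begin{definition}
The point $P$ is \emph{blocked} if $L_P$ contains two independent vectors or
a vector on a coordinate axis, and \emph{open} otherwise. It is \emph{free}
if $L_P$ is empty. A \emph{link} is a pair of free points on the same level
with no free or blocked point between them.
\end{definition}

Free points are open, and open points on the axes are free. The next lemma is
a version of the staircase description in \cite[Theorem 6.5]{EGPRS}.
Relations of the form \eqref{e:bracket} also appear in Proudfoot's work on
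hypertoric varieties \cite{Pr}.

\begin{lemma}\label{l:links}
The space $H$ vanishes in odd degrees, and $\dim H_{2k-2}$ is the number of
links on level $k$.
\end{lemma}

\begin{proof}
Put $u_i=x_iy_i$. Brackets with $u_1$ and $u_2$ kill all monomials of nonzero
weight. Since the bracket adds weights, $H$ is the quotient of $\CC[u_1,u_2]$
by the span of the elements
\begin{equation}\label{e:bracket}
\{x^\lambda y^\mu,\,x^{P-\lambda}y^{P-\mu}\}
=(r\partial_{u_1}+s\partial_{u_2})\,u^P,\qquad(r,s)=\lambda-\mu\in L.
\end{equation}
For a given $P$, the nonzero $(r,s)$ that occur are exactly those in $L_P$.

Draw $u_1^iu_2^j$ as an edge joining $(i+1,j)$ to $(i,j+1)$. Each level
becomes a path, and the relations for $P$ involve only the edges at $P$. A
free point imposes no relation. Any other open point identifies its two edges
up to a nonzero scalar. At a blocked point the edges vanish in $H$. This is
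clear if $L_P$ contains independent vectors. If it contains, say, $(r,0)$
with $r>0$, then \eqref{e:bracket} kills every multiple of $u_1^{r-1}$,
including the edges at $P$.

Cut each level at its free points. A piece containing a blocked point
contributes nothing to $H$. The remaining pieces correspond to the links, and
each contributes one dimension.
\end{proof}

Let $Z$ be the number of interior free points, and let $\sigma$ be the lowest
level containing a blocked point. Consider a positive level with $z$ interior
free points. If it has no blocked point, then both its ends are free and it
has $z+1$ links. Otherwise it has at most $z$ links. Every level from
$\sigma$ on has a blocked point, so
\begin{equation}\label{e:upper}
\dim H\leq Z+\sigma-1.
\end{equation}
The lower bounds come from the following region of open points.

\begin{lemma}\label{l:strip}
Suppose that $\alpha=\beta=1$ and $p\geq2$. Write $m=bp+a$ with $0<a<p$, so
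that $b\geq2$. Every point of
\[
T:=\{(i,j)\in\ZZ_{\geq0}^2: j\leq b,\ i+j<p+b\}
\]
is open. The interior free points of $T$ are those of
$[1,p-1]\times[1,b-1]$ and $[1,a-1]\times\{b\}$. Their number is $m-p-b$.
\end{lemma}

\begin{proof}
Let $P=(i,j)\in T$ and $(r,s)\in L_P$ with $s\geq0$. We have
$|r|<p+b\leq pb<m$, so $s>0$. As $0<ps<m$, either $r=-ps$ or $r=m-ps$. In the
second case,
\[
a+b+(b-s)(p-1)=r+s<p+b
\]
forces $s=b$. So each element of $L_P$ is a multiple of $(-p,1)$ or equals
$\pm(a,b)$. The two kinds cannot occur together, since that would require
$i\geq p$ and $j\geq b$. Thus $P$ is open, and it is free exactly when $L_P$
contains neither $(-p,1)$ nor $(a,b)$.
\end{proof}

By symmetry, the same holds for $T':=\{(i,j): i\leq c,\ i+j<q+c\}$, where
$c:=\lfloor m/q\rfloor\geq2$.

\subsection{Proof of Theorem \ref{t:abelian}}
\subsubsection{Equality in cases (A), (B), and (C)}
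In case (A), the points with $i<\alpha$ and $j<\beta$ are free and all others
are blocked. This gives $(\alpha-1)(\beta-1)=\nu$ links.

In case (B), say $\beta=1$. Then $L$ contains $(-\alpha,1)$ and $(0,m)$, so
$Z\leq(\alpha-1)(m-1)$ and $\sigma\leq m$. By \eqref{e:upper},
$\dim H\leq\alpha(m-1)=\nu$.

In case (C), write $m=pq+\varepsilon$ with $\varepsilon=\pm1$. Then $L$
contains $(-p,1)$ and $(\varepsilon,q)$, so $Z\leq(p-1)(q-1)$ and
$\sigma\leq p+q$. If $\varepsilon=1$, then \eqref{e:upper} gives
$\dim H\leq pq=\nu$. If $\varepsilon=-1$, then $L$ also contains $(p-1,q-1)$.
That point is therefore not free, and $(p,q-1)$ is blocked. Both estimates
improve by one, and $\dim H\leq pq-2=\nu$.

\subsubsection{The remaining groups with $\alpha=\beta=1$}
Here $p,q\geq2$ and $pq\geq2m-1$. Since $m>cq$, we get $p>2c\geq c+2$, and
likewise $q>b+2$. By symmetry, assume that $q-b\geq p-c$.

A point of level at most $b+c+1$ has $j\leq b$ or $i\leq c$, so it lies in
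$T\cup T'$ and is open. Each of the levels $1,\dots,b+c+1$ therefore has one
more link than it has interior free points. On a higher level, $T$ and $T'$
cut out disjoint intervals of open points. Each nonempty interval ends at a
free point on an axis, so it contains as many links as interior free points.
Hence $\dim H$ is at least $b+c+1$ plus the number of interior free points of
$T\cup T'$.

By Lemma \ref{l:strip}, there are $m-p-b$ such points in $T$, and the
rectangle $[1,c-1]\times[b+1,q-1]$ consists of such points in
$T'\setminus T$. Consequently
\begin{equation}\label{e:key}
\dim H\ \geq\ m-(p-c-1)+(c-1)(q-b-1)\ \geq\ m\ >\ \nu .
\end{equation}

\subsubsection{The remaining groups with $\alpha\beta>1$}
Here $m\geq2$. Let $L_0$ be the lattice with the same $m$ and $p$ but with
$\alpha=\beta=1$, and let $Z_0$ be its number of interior free points. A
point $(i,j)$ is free, or open, for $L$ exactly when
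$(\lfloor i/\alpha\rfloor,\lfloor j/\beta\rfloor)$ is so for $L_0$. Thus $L$
has $\alpha\beta(Z_0+2m-1)$ free points, of which $(\alpha+\beta)m-1$ lie on
the axes. It follows that
\begin{equation}\label{e:scale}
Z-\nu=\alpha\beta Z_0+(m-1)(\alpha\beta-\alpha-\beta).
\end{equation}

Each interior free point $(i,j)$ gives a link $\{(i-1,j),(i,j-1)\}$. The
points $(\alpha p,\beta)$ and $(\alpha,\beta q)$ are not free, but they give
links by the same rule, because $(p-1,1)$, $(p,0)$, $(0,q)$, and $(1,q-1)$
are free for $L_0$. If $\alpha,\beta\geq2$, then \eqref{e:scale} is
nonnegative, and so $\dim H\geq Z+1>\nu$.

By symmetry, only the case $\alpha\geq2$, $\beta=1$, $p\geq2$ is left. By
\eqref{e:scale}, Lemma \ref{l:strip}, and $m\geq pb+1$,
\[
Z-\nu\ \geq\ 2(m-p-b)-(m-1)\ \geq\ (p-2)(b-2)-2\ \geq\ -2 .
\]
The two extra links above are now distinct. A third is
$\{(\alpha-1,q+1),(\alpha+1,q-1)\}$: for $L_0$, the points $(0,q+1)$ and
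$(1,q-1)$ are free, while $(1,q)\in T'$ is open and not free. Hence
$\dim H\geq Z+3>\nu$, and the theorem is proved. \qed

\end{document}
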